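\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{Blow-up for master equations with indefinite nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the master equation
\[
(\partial_t-\Delta)^s u=a(x)|u|^{p-1}u,\qquad 0<s\le 1,
\]
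with an arbitrary weight $a\in W^{2,\infty}(\R^n)$, which may change sign and may vanish in any degenerate way. For $n\ge2$ and every Sobolev subcritical $p$, we prove that solutions stay bounded near $\{a\le0\}$ up to the blow-up time $T$, and that they grow at most like $(T-t)^{-s/(p-1)}$ elsewhere. The estimates are uniform for bounded past data. We deduce that the blow-up time is continuous in the data. For $s<1$, we also deduce that nonnegative solutions blow up completely in the whole space, even where the nonlinearity is absorbing.

The proof uses weighted energy identities from which the nonlinear term cancels. It needs neither a Liouville theorem nor a sign condition on $u$.
\end{abstract}

\section{Introduction}

This paper determines where, and how fast, a solution of
\begin{equation}\label{eq}
(\partial_t-\Delta)^s u=a(x)|u|^{p-1}u\quad\mbox{in }\R^n\times(0,T)
\end{equation}
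can become unbounded when the weight $a$ changes sign. Here $0<s\le1$ and $p>1$. For $s<1$ the operator is
\begin{equation}\label{op}
(\partial_t-\Delta)^s u(x,t)=\frac{1}{(4\pi)^{n/2}|\Gamma(-s)|}\int_{-\infty}^t\int_{\R^n}
\frac{u(x,t)-u(z,t')}{(t-t')^{\frac n2+1+s}}\,e^{-\frac{|x-z|^2}{4(t-t')}}\,dz\,dt',
\end{equation}
so the equation involves the whole \emph{history} $u_0=u|_{t\le0}$.

By a solution on $(0,T)$ we mean a continuous function on $\R^n\times(-\infty,T)$ which is bounded for $t\le T'$ whenever $T'<T$, belongs to $C^{2s+\epsilon,s+\epsilon}_{x,t,\rm loc}(\R^n\times(0,T))$ for some $\epsilon>0$, and satisfies \eqref{eq} pointwise. For $s=1$ we mean a classical solution that is continuous on $\R^n\times[0,T)$ and bounded in the same sense, and then $u_0=u(\cdot,0)$.

\subsection{The background on indefinite nonlinearities}

\subsubsection{Liouville theorems}

The usual approach to a priori estimates assumes that $\nabla a\ne0$ on the interface $\{a=0\}$. Rescaling at an interface point then produces the weight $x_1$, and one needs a nonexistence theorem for the limit equation. For elliptic equations this program was carried out by Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} and by Chen and Li \cite{CL}. The corresponding Liouville theorem was proved for the fractional Laplacian in \cite{CLZ}, for the heat operator by Pol\'a\v cik and Quittner \cite{PQ}, and for $\partial_t+(-\Delta)^s$ in \cite{CWW}.

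Chen and Guo \cite{CG} showed that $(\partial_t-\Delta)^su=x_1u^p$ has no bounded positive entire solution for $p>1$. They name a priori estimates and complete blow-up as the purposes of such theorems. These are the two questions treated here.

\subsubsection{Blow-up for local equations}

Let $s=1$ and $p<\frac{n+2}{n-2}$. For $a\equiv1$ blow-up is of type I, that is, $|u|\le C(T-t)^{-1/(p-1)}$; see \cite{GK2,GMS,Q,MTZ}. Less is known for indefinite weights.

For positive solutions and a nondegenerate interface, rescaling gives upper bounds with the larger exponent $\frac{3}{2(p-1)}$ \cite{X,F}. Such bounds do not decide whether the interface can carry blow-up points. Complete blow-up was studied in \cite{LQ,PQ}. A priori bounds for sign-changing global solutions were obtained in \cite{ABKQ} for a smaller range of $p$. For $a\ge0$, Guo and Souplet \cite{GSo} excluded blow-up at zeros of $a$ for positive solutions that are nondecreasing in time. For large supercritical $p$, blow-up at a zero of $a$ does occur \cite{FT,GSh}.

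\subsubsection{Blow-up for master equations}

For $s<1$ the known results concern $a\equiv1$. Ferreira and de Pablo \cite{FdP} studied the problem with memory, its Fujita exponent and its blow-up rates. Monotonicity formulas are due to Bustamante \cite{B} and to Sire, Wei, Wu and Ye \cite{SWWY}; the latter authors also classify self-similar solutions under a type I assumption. Guo, Ouyang and Xie \cite{GOX} proved the optimal Liouville theorem and universal bounds for nonnegative solutions when $n\ge2$. We know of no blow-up estimate for $s<1$ with a weight that changes sign.

\subsection{The difficulty at the zeros of the weight}

Liouville theorems for the weight $x_1$ leave three obstacles.

(i) At a nondegenerate zero of $a$, scaling suggests the rate $(T-t)^{-\frac{2s+1}{2(p-1)}}$, which is faster than the type I rate.

(ii) At a degenerate zero there are many limit weights. For example, rescalings of $x_2^4-x_1^2$ converge to $1-x_1^2$, for which no nonexistence theorem is to be expected.

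(iii) Moving planes do not apply to sign-changing solutions. The Giga--Kohn monotonicity formula acquires a term $\int x\cdot\nabla a\,|u|^{p+1}$, and the energy does not control it because $\int a|u|^{p+1}$ has no sign.

\subsection{Our main results and new ideas}

We assume that
\begin{equation}\label{P}
p>1,\qquad (n-2s)p<n+2s,\qquad\mbox{and, if $n=1$ and $s\le\frac12$, also $p<3$.}
\end{equation}
For $n\ge2$ this is the whole Sobolev subcritical range.

\medskip
\leftline{\bf (i) Location and rate of blow-up.}

\begin{theorem}\label{thm1}
Let $0<s\le1$ and $a\in W^{2,\infty}(\R^n)$, and assume \eqref{P}. Let $u$ be a solution of \eqref{eq} on $(0,T)$ with $T<\infty$. Then, for $0<t<T$,
\begin{align}
|u(x,t)|&\le C&&\mbox{whenever }a(x)\le\delta,\label{main1}\\
|u(x,t)|&\le C\,(T-t)^{-\frac{s}{p-1}}&&\mbox{for all }x\in\R^n.\label{main2}
\end{align}
The constants $C,\delta>0$ depend only on $n,s,p$ and on upper bounds for $\|a\|_{W^{2,\infty}}$, $\|u_0\|_\infty$ and $T$.
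\end{theorem}

Nothing is assumed about the zero set of $a$, or about the sign or monotonicity of $u$. The exponent in \eqref{main2} is exact: if $u$ blows up at $T$, then $\sup_{t'\le t}\|u(t')\|_\infty\ge c(T-t)^{-s/(p-1)}$ by \eqref{doubling} below.

\medskip
\leftline{\bf (ii) Complete blow-up.}
\smallskip

For a bounded uniformly continuous history $u_0$, let $T(u_0)\in(0,\infty]$ be the maximal existence time. If $u_0\ge0$, let $u_k$ be the solution with history $u_0$ of
\begin{equation}\label{trunc}
(\partial_t-\Delta)^su_k=a^+\min\{u_k^p,k\}-a^-u_k^p .
\end{equation}
The $u_k$ are global and increase with $k$. Their limit $\bar u$ equals $u$ for $t<T(u_0)$ and is the natural continuation of $u$.

\begin{theorem}\label{thm2}
Let $0<s<1$ and $a\in W^{2,\infty}(\R^n)$, and assume \eqref{P}. Then $u_0\mapsto T(u_0)$ is continuous in the uniform norm. If $u_0\ge0$ and $T(u_0)<\infty$, then
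\[
\bar u(x,t)=+\infty\quad\mbox{for all }x\in\R^n\mbox{ and }t>T(u_0).
\]
\end{theorem}

Thus in $\{a<0\}$ the solution is bounded up to the blow-up time and infinite immediately afterwards. This is a nonlocal effect: for $s=1$, absorption keeps $\bar u$ finite in $\{a<0\}$.

\medskip
\leftline{\bf (iii) The local Dirichlet problem.}

\begin{theorem}\label{thm3}
Let $\Omega$ be a smooth bounded domain, $a\in W^{2,\infty}(\R^n)$, $p>1$ and $(n-2)p<n+2$. Let $0<T\le\infty$, and let $u\in C(\overline\Omega\times[0,T))$ be a classical solution of
\[
u_t-\Delta u=a(x)|u|^{p-1}u\ \mbox{ in }\Omega\times(0,T),\qquad u=0\ \mbox{ on }\partial\Omega\times(0,T).
\]
Let $\mathcal K\subset\overline\Omega$ be compact, with $a\neq0$ on $\mathcal K\cap\partial\Omega$. Then on $\mathcal K\times(0,T)$,
\[
|u|\le C\ \mbox{ where }a\le\delta,\qquad |u|\le C\big(1+(T-t)^{-\frac1{p-1}}\big)\ \mbox{ everywhere}.
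\]
Here $C,\delta>0$ depend only on $p,\Omega,a,\mathcal K$ and an upper bound for $\|u(\cdot,0)\|_\infty$.
\end{theorem}

The constants do not depend on $T$. So if $a\ne0$ on $\partial\Omega$, then global solutions are bounded a priori in the whole subcritical range.

\begin{remark}
Estimate \eqref{main2} fails at the Sobolev exponent for $s=1$, $n=4$, $a\equiv1$ \cite{S}. It also fails for time-dependent weights, since a multiple of $(T-t)^{-(s+1)/(p-1)}$ solves the equation with $a=T-t$. The subcritical cases that we do not cover are $n=1$, $\frac14<s\le\frac12$, $p\ge3$. We do not know whether the regularity assumed on $a$ is necessary.
\end{remark}

The proof measures the size of the weight at the point $x$ and the scale $r$ by
\begin{equation}\label{A}
A(x,r)=|a(x)|+r|\nabla a(x)|+r^2 ,
\end{equation}
in the spirit of Fefferman and Phong \cite{FP}. As $r$ decreases, the dominant term in \eqref{A} is first quadratic, then linear, then constant. In each range we use a different multiplier.

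(i) In the quadratic range we multiply only by $u_t$ and $u$, so that $a$ disappears from the identity. With a weight depending only on time, this is Levine's concavity argument \cite{L}, and it is not strong enough. The required gain comes from a slowly decaying caloric weight, which satisfies an inequality of Li--Yau type \cite{LY}.

(ii) In the linear range we use the similarity variables of Giga and Kohn \cite{GK1}, but only in the directions orthogonal to $\nabla a$.

(iii) In the constant range we use them in all directions.

In the first two ranges the energy grows strictly more slowly than blow-up would require. This is what keeps blow-up away from $\{a=0\}$.

Section 2 contains the extension problem and a multiplier identity. Section 3 derives a weighted energy inequality, which Section 4 applies in the three ranges. Theorems \ref{thm1} and \ref{thm3} are proved in Section 5, and Theorem \ref{thm2} in Section 6.

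\section{Preliminaries}

We write
\[
\gamma=\frac1{p-1},\quad \beta=s\gamma,\quad \kappa=\frac1{p+1},\quad\theta=\frac12-\kappa,\quad N=n+2-2s .
\]
Then $2\theta\gamma=\kappa$ and $1/\theta=4\gamma+2$. Condition \eqref{P} says that
\begin{equation}\label{P2}
N-2<4\beta,\qquad\mbox{and}\qquad p<3\ \mbox{ or }\ s>\tfrac12 .
\end{equation}
We treat Theorems \ref{thm1} and \ref{thm3} together. In the first, $\Omega=\R^n$ and all integrals over $\partial\Omega$ are absent. In the second, $u$ is extended by zero and $\nn$ is the outer normal.

\subsection{The extension}

For $s<1$, let $\X=\{X=(x,y):x\in\R^n,\ y>0\}$, and put
\[
d\nu=c_sy^{1-2s}dx\,dy,\qquad c_s=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)},\qquad \LL=\Delta_X+\frac{1-2s}{y}\partial_y,
\]
\begin{equation}\label{ext}
U(x,y,t)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-\frac{y^2}{4\sigma}}\big(e^{\sigma\Delta}u(\cdot,t-\sigma)\big)(x)\,\frac{d\sigma}{\sigma^{1+s}} .
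\end{equation}
By \cite{NS,ST}, $U_t=\LL U$ for $y>0$, $U(x,0,t)=u(x,t)$, and $-c_sy^{1-2s}U_y\to(\partial_t-\Delta)^su$ locally uniformly as $y\to0$. Also $|U(\cdot,t)|\le M(t):=\sup_{t'\le t}\|u(t')\|_\infty$.

For $s=1$ we take $\X=\R^n$, $d\nu=dx$, $\LL=\Delta$ and $U=u$, and we ignore all references to $y$.

We identify $x$ with $(x,0)$. Balls in $\R^n$ and in $\X$ are denoted by $B_r(x)$ and $\BB_r(x)$, so that $\nu(\BB_r(x))=cr^N$. Put $Q_r(x,t)=\BB_r(x)\times(t-r^2,t)$. We write $\dv_\nu$ for the divergence with respect to $\nu$, so that $\LL=\dv_\nu\nabla$. Finally, for $\sigma>0$, let
\[
G_\sigma(x,t)=\frac{t^{\sigma-1}}{\Gamma(\sigma)}(4\pi t)^{-\frac n2}e^{-\frac{|x|^2}{4t}},\qquad \mathcal G(X,t)=G_s(x,t)e^{-\frac{y^2}{4t}} .
\]
Then $\mathcal G_t=\LL\mathcal G$ and $\int\mathcal G\,d\nu=1$. When $\Omega=\R^n$, testing with $\mathcal G$ gives, for $f=(\partial_t-\Delta)^su$ and $0\le t'<t_1$,
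\begin{equation}\label{duhamel}
u(x_1,t_1)=\int_{\X}\mathcal G(X-x_1,t_1-t')U(X,t')\,d\nu+\int_{t'}^{t_1}\!\!\int_{\R^n}G_s(x-x_1,t_1-t)f\,dx\,dt .
\end{equation}
This formula, or the maximum principle in the Dirichlet case, yields
\begin{equation}\label{doubling}
M(t)\le M(t')+C\|a\|_\infty(t-t')^sM(t)^p .
\end{equation}
Hence $M$ is continuous, and it needs a time at least $cM^{-1/\beta}$ to double. After replacing $u$ by $u(r_0x,r_0^2t)$ with $r_0$ small, we may and do assume that
\begin{equation}\label{norm}
|a|,\ |\nabla a|,\ |D^2a|\le1,\qquad T>3,\qquad |u|\le2\|u_0\|_\infty\ \mbox{ for }t\le3 .
\end{equation}
(If $T\le3$ after this scaling, there is nothing to prove.)

\begin{lemma}\label{reg}
Let $0<t_1<T'<T$. The functions $U_t$, $\nabla_xU$ and $y^{1-2s}U_y$ are bounded on $\X\times[t_1,T']$ in terms of $t_1$ and $M(T')$. For $s<1$ they are continuous up to $y=0$.
\end{lemma}

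\begin{proof}
For $s=1$ this is classical. For $s<1$ it is the usual bootstrap; compare \cite[Lemma 2.2]{GOX}. The first term in \eqref{duhamel} is smooth in $(x_1,t_1)$, with bounded derivatives when $t_1-t'$ is bounded below. Since
\[
\|G_s(t)\|_1+t^{1/2}\|\nabla G_s(t)\|_1+t\|\partial_tG_s(t)\|_1\le Ct^{s-1},
\]
convolution with $G_s$ raises the H\"older exponent by a fixed amount, in $x$ and in $t$ separately. The function $a|u|^{p-1}u$ inherits the H\"older regularity of $u$ up to an order larger than one. After finitely many steps, $u_t$ and $\nabla u$ are bounded and H\"older continuous, and $u$ is bounded in $C^{2s+\epsilon,s+\epsilon}$. The claim now follows from \eqref{ext}.
\end{proof}

\subsection{Two consequences of the equation}

Let $\phi,\psi$ be smooth functions and $V$ a smooth vector field, all compactly supported in $\overline\X\times(0,T)$. We require that $\phi$, $\psi$ and the $x$-components of $V$ are even in $y$, and that the $y$-component of $V$ is odd. Define
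\begin{align*}
\QQ(\phi,V,\psi)=\iint\Big\{&\phi U_t^2+U_t(V+\nabla\phi)\cdot\nabla U+\sum_{i,j}\partial_iV_j\,\partial_iU\,\partial_jU\\
&+\big(\psi-\tfrac12\phi_t-\tfrac12\dv_\nu V\big)|\nabla U|^2+\psi UU_t+U\nabla\psi\cdot\nabla U\Big\}\,d\nu\,dt .
\end{align*}

\begin{lemma}\label{identity}
We have
\begin{align*}
\QQ(\phi,V,\psi)={}&\iint_{y=0}\Big\{(\psi-\kappa\phi_t-\kappa\dv_xV)\,a-\kappa V\cdot\nabla a\Big\}|u|^{p+1}dx\,dt\\
&+\frac12\iint_{\partial\Omega}(V\cdot\nn)|\nabla u|^2\,dS\,dt .
\end{align*}
If $\phi=0$, the identity holds at each fixed time, without the integration in $t$.
\end{lemma}

\begin{proof}
Multiply the equation for $U$ by $\phi U_t+V\cdot\nabla U+\psi U$ and integrate by parts. For $s<1$, do this on $\{y>\ve\}$. By Lemma \ref{reg}, the boundary terms containing the $y$-component of $V$ are $O(\ve^{2s}+\ve^{2-2s})$. The remaining boundary term tends to
\[
\iint a\,(\kappa\phi\,\partial_t+\kappa V\cdot\nabla_x+\psi)\,|u|^{p+1}dx\,dt ,
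\]
which we integrate by parts once more. For $s=1$ the same integral comes directly from the equation. On $\partial\Omega$ we use $u=u_t=0$ and $\nabla u=(\partial_\nn u)\nn$.
\end{proof}

\begin{lemma}\label{mean}
For $x_1\in\Omega$, $2\le t_1<T$, $0<r\le1$ and $j\ge0$,
\[
u(x_1,t_1)^2\le \frac{C_j}{r^{N+2}}\iint_{Q_r(x_1,t_1)}\Big(\frac{t_1-t}{r^2}\Big)^jU^2d\nu\,dt
+2\int_{t_1-r^2}^{t_1}\int_{B_r(x_1)}G_s(x-x_1,t_1-t)\,a^+|u|^{p+1}dx\,dt .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a standard cutoff for $Q_r(x_1,t_1)$, equal to one on $Q_{r/2}(x_1,t_1)$, and put $\psi=\chi\,\mathcal G(X-x_1,t_1-t)$. Test the equation with $2\psi U$ and discard the term $2\psi|\nabla U|^2$. It remains to note that $|\psi_t+\LL\psi|\le C_jr^{-N-2}((t_1-t)/r^2)^j$.
\end{proof}

\section{A weighted energy inequality}

In this section and the next we fix $x_0\in\overline\Omega$ and $t_0\in[2,T)$, move $x_0$ to the origin, and write $\tau=t_0-t$. No constant will depend on $(x_0,t_0)$. For $0<r\le1$ put
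\[
\E=\tau^2U_t^2+\tau|\nabla U|^2+U^2,\qquad I_r=\{t:\ r^2/4<\tau<r^2\},
\]
\[
\Theta(r)=r^{-N-2}\int_{I_r}\int_\X\E\,e^{-\frac{|X|}{2r}}\,d\nu\,dt .
\]
By Lemma \ref{reg}, $\Theta$ is bounded for each fixed $t_0$. Our task is to bound it uniformly in $t_0$.

We split $X=(Z,X')$ in one of three ways, with the following values of $b$ and $d$:
\[
\begin{array}{llll}
\mbox{Case I:}& Z=X,\ X'\mbox{ absent},& b=\gamma,& d=N;\\
\mbox{Case II:}& Z=x_1,\ X'=(x_2,\dots,x_n,y),& b=\beta,& d=1;\\
\mbox{Case III:}& Z\mbox{ absent},\ X'=X,& b=\beta,& d=0 .
\end{array}
\]
Put
\[
\PP=\tau^{-\frac{N-d}2}e^{-\frac{|X'|^2}{4\tau}},\qquad d\mu=\tau^{-1}\PP\,d\nu\,dt,\qquad \dot F=\tau F_t-\tfrac12X'\cdot\nabla_{X'}F,\qquad w=\tau^bU .
\]
Since $\PP_t+\LL\PP=0$, we have $\int\dot F\,d\mu=0$ for compactly supported $F$. Given a smooth function $q(Z,\tau)>0$, even in $y$, define
\[
\phi=\tau^{2b+1}q\,\PP,\qquad V=-\frac{X'}{2\tau}\,\phi,\qquad\psi=\tau^{2b}(\kappa\dot q-bq)\PP,
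\]
\begin{equation}\label{D}
\mathcal D_q=q\dot w^2+\kappa\dot q\,w\dot w-\theta\dot q\,(\tau|\nabla w|^2+bw^2)+\tfrac12q\tau|\nabla_Zw|^2+\tau(\dot w\nabla q+\kappa w\nabla\dot q)\cdot\nabla w .
\end{equation}
For a cutoff $0\le\chi(X,t)\le1$, even in $y$, define
\begin{align*}
\mathcal N&=-\kappa\iint_{y=0}\chi\,V\cdot\nabla a\,|u|^{p+1}dx\,dt+\frac12\iint_{\partial\Omega}\chi\,(V\cdot\nn)|\nabla u|^2dS\,dt,\\
\mathcal R&=\int|\chi|_*\Big(1+\frac{|X'|^2}{\tau}\Big)\,\bar q\,\tau^{2b}\E\,d\mu,
\end{align*}
where
\[
|\chi|_*=\sqrt\tau|\nabla\chi|+\tau|\chi_t|+\tau|D^2\chi|+\tau^{3/2}|\nabla\chi_t|,\qquad
\bar q=q+|\dot q|+\sqrt\tau(|\nabla q|+|\nabla\dot q|).
\]
In Case I we have $V=0$, and so $\mathcal N=0$ \emph{for every weight $a$}.

\begin{lemma}\label{basic}
If $\chi$ has compact support in $\overline\X\times(0,t_0)$, then $\ \int\chi\,\mathcal D_q\,d\mu=\mathcal N+O(\mathcal R)$.
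\end{lemma}

\begin{proof}
We have $V=\tau^{2b+1}q\nabla\PP$, and hence
\[
\phi_t+\dv_\nu V=\tau^{2b}\big(\dot q-(2b+1)q\big)\PP .
\]
In Cases II and III, $\dv_xV=\dv_\nu V+(1-s)\phi/\tau$ on $y=0$. Since $\kappa(2\gamma+1)=\gamma$ and $\kappa(2\beta+s)=\beta$, in all cases
\[
\psi=\kappa(\phi_t+\dv_xV)\quad\mbox{on }y=0 .
\]
The same relation holds for the triple $(\chi\phi,\ \chi V,\ \chi\psi+\kappa\phi\dot\chi/\tau)$. By Lemma \ref{identity}, the value of $\QQ$ on this triple is $\mathcal N$.

The terms of $\QQ$ containing derivatives of $\chi$ are $O(\mathcal R)$. To compute the others, use
\[
V+\nabla_{X'}\phi=2V,\qquad \nabla_{X'}\psi=-\frac{X'}{2\tau}\psi,\qquad \tau^b\dot U=\dot w+bw .
\]
They add up to the integral against $\chi\,d\mu$ of
\begin{align*}
&q(\dot w+bw)^2+(\kappa\dot q-bq)\,w(\dot w+bw)+\tfrac12q\tau|\nabla_Zw|^2-\theta\dot q\,\tau|\nabla w|^2\\
&\qquad+\tau\big[(\dot w+bw)\nabla q+w\nabla(\kappa\dot q-bq)\big]\cdot\nabla w .
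\end{align*}
This expression equals $\mathcal D_q+\frac b2(qw^2)^{\displaystyle\cdot}$, and the last term contributes $O(\mathcal R)$.
\end{proof}

Our first choice of $q$ is the following. For $r,R>0$ let
\[
\varsigma=\theta\beta,\qquad\ell=(r^2/\tau)^\varsigma,\qquad h=e^{-\ell/\varsigma},\qquad \omega=\exp\Big(-\tfrac12\sqrt{1+|Z|^2/R^2}\Big),\qquad q=h\,\omega .
\]
In Case III, $\omega$ is constant. Since $q\PP$ decays exponentially in $X$ and faster than any power as $\tau\to0$, Lemma \ref{basic} extends by approximation to cutoffs that do not vanish at spatial infinity or at $\tau=0$.

\begin{lemma}\label{coercive}
Let $\chi$ be supported in $\{t>0,\ \tau\le R^2\}$, and put $v=\dot w-\frac12\ell w$. Then $\bar q\le C(1+\ell)q$ on the support of $\chi$, and
\[
\int\chi\, q\Big(\frac12v^2+\theta\ell\tau|\nabla w|^2+\frac{\theta b}2\ell w^2\Big)d\mu\le\mathcal N+C\mathcal R .
\]
\end{lemma}

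\begin{proof}
We have $\dot q=-\ell q$, $\ddot q=(\ell^2-\varsigma\ell)q$ and $\sqrt\tau|\nabla q|\le q/2$. The first two identities give
\[
q\dot w^2+\kappa\dot q\,w\dot w=qv^2+\Big(\frac\theta2\ell^2-\frac{(1-\kappa)\varsigma}{2}\ell\Big)qw^2-\frac{1-\kappa}2(\dot q\,w^2)^{\displaystyle\cdot}.
\]
The last term here contributes $O(\mathcal R)$, and $(1-\kappa)\varsigma\le\theta b$. The last term of \eqref{D} equals $\tau(v+\theta\ell w)\nabla q\cdot\nabla_Zw$. Its absolute value is at most
\[
q\Big(\frac12v^2+\frac\theta2\ell^2w^2+\frac{1+\theta}8\,\tau|\nabla_Zw|^2\Big).
\]
Insert these into \eqref{D} and apply Lemma \ref{basic}.
\end{proof}

On $I_r$ we have $\ell\approx1$ and $h\approx1$, and
\[
\tau^{b+1}U_t=v+(b+\ell/2)w+\tfrac12X'\cdot\nabla_{X'}w .
\]
So the bracket in Lemma \ref{coercive} controls $\tau^{2b}\E$ on $I_r$. This holds for all $X$ in Case I, and for $|X|\le Kr$, with a constant depending on $K$, in Cases II and III.

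\begin{lemma}\label{rough}
Let $m=N+4\gamma$. For $0<2r\le R\le1$,
\begin{equation}\label{poly}
r^{-N-2}\int_{I_r}\int_\X\E\,e^{-\frac{|X|}{2R}}d\nu\,dt\le C(R/r)^m\,\Theta(R).
\end{equation}
In particular $\Theta(r)\le C(R/r)^m\Theta(R)$. Moreover,
\begin{equation}\label{top}
\Theta(1)\le C,
\end{equation}
where $C$ has the dependence stated in Theorem \ref{thm1} or \ref{thm3}.
\end{lemma}

\begin{proof}
Apply Lemma \ref{coercive} in Case I, with $\chi=\chi(t)$ passing from $0$ to $1$ on $I_R$. This gives
\[
r^{4\gamma-2}\int_{I_r}\int\E\,\omega\,d\nu\,dt\le CR^{4\gamma-2}\int_{I_R}\int\E\,\omega\,d\nu\,dt ,
\]
which is \eqref{poly}. For \eqref{top} in Theorem \ref{thm1}, take $r=1$ and $R=\sqrt T$, and let $\chi$ pass from $0$ to $1$ on $[\frac12,1]$. There $\E$ is controlled by \eqref{norm} and Lemma \ref{reg}.

In Theorem \ref{thm3} the constant must not depend on $T$, and we use the concavity argument of \cite{L}. Put
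\[
Y=\int_\Omega u^2,\qquad E=\int_\Omega\big(\tfrac12|\nabla u|^2-\kappa a|u|^{p+1}\big),\qquad H=2c_0Y-E,\qquad c_0=\frac{(p-1)\lambda_1(\Omega)}{4(p+1)},
\]
where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue. Then $E'=-\|u_t\|_2^2$ and
\[
Y'=-2(p+1)E+(p-1)\|\nabla u\|_2^2\ge2(p+1)H .
\]
Suppose that $E<c_0Y$ at some time $t_1$. As long as $H>0$,
\[
H'\ge\|u_t\|_2^2\ge \frac{Y'^2}{4Y}\ge\frac{p+1}2\,\frac{HY'}{Y} .
\]
So $H$ stays positive, and $\bar Y=Y/Y(t_1)$ satisfies $\bar Y'\ge2(p+1)c_0\bar Y^{(p+1)/2}$. This forces $T-t_1\le T_0:=((p^2-1)c_0)^{-1}$.

Therefore $c_0Y\le E\le E(\frac12)\le C$ for $\frac12\le t<T-T_0$. By the identities for $E'$ and $Y'$, the integral of $u_t^2+|\nabla u|^2+u^2$ over any unit time interval in this range is bounded. Now take $r=1$ and $R^2=T_0+3$. Let $\chi$ pass from $0$ to $1$ on $[\frac12,1]$ if $t_0\le T_0+3$, and on $[t_0-T_0-2,\,t_0-T_0-1]$ otherwise.
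\end{proof}

From now on, $T$ enters the constants only through \eqref{top}.

\section{Growth of the energy at small scales}

In this section all radii are dyadic, that is, of the form $2^{-j}$ with $j\ge0$.

\subsection{The quadratic range}

The next estimate improves the exponent $m$ of Lemma \ref{rough}. It uses no property of $a$ other than \eqref{top}.

\begin{proposition}\label{quad}
We have $\Theta(r)\le Cr^{-m_2}$, where $m_2=m_2(n,s,p)$ satisfies
\[
m_2<4\beta+4\gamma\ \mbox{ if }p<3,\qquad m_2<4\beta+2\gamma\ \mbox{ if }p\ge3 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The weight.} If $p<3$, put $\alpha=\min\{1,\frac N2-\frac14\}$. Then
\[
N-2\alpha=\max\{N-2,\tfrac12\}<4\beta .
\]
Indeed, $N-2<4\beta$ by \eqref{P2}; moreover $4\beta>2s\ge\frac12$ if $s\ge\frac14$, while $N-2>\frac12$ if $s<\frac14$. If $p\ge3$, then $s>\frac12$, and we choose $\alpha\in(0,\frac N2)$ with $N-2\alpha<4\beta-2\gamma$. In both cases it suffices to prove the estimate with
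\[
m_2=4\gamma+N-2\alpha+2\lambda\quad\mbox{for all small }\lambda>0 .
\]
Define
\[
g(X,\tau)=\int_0^\infty(\tau+\sigma)^{-\frac N2}e^{-\frac{|X|^2}{4(\tau+\sigma)}}\sigma^{\frac N2-\alpha-1}d\sigma=\tau^{-\alpha}F(z),\qquad z=\frac{|X|^2}{4\tau},
\]
where
\[
F(z)=\int_0^1e^{-z\xi}\xi^{\alpha-1}(1-\xi)^{\frac N2-\alpha-1}d\xi .
\]
Then $g_\tau=\LL g$, that is, $zF''+(\frac N2+z)F'+\alpha F=0$. Also $F\approx(1+z)^{-\alpha}$ and $|F^{(j)}|\le C_j(1+z)^{-j}F$. The function $\eta=-zF'/F$ is therefore bounded, and
\begin{equation}\label{eta}
\frac{\tau g_\tau}{g}=\eta-\alpha,\qquad \tau|\nabla\log g|^2=\frac{\eta^2}z,\qquad
z\eta'=\eta+\eta^2-\Big(\frac N2+z\Big)\eta+\alpha z .
\end{equation}
The ratio $\eta/z$ is the mean of $\xi$ with respect to the integrand of $F$. It decreases in $z$, so
\begin{equation}\label{eta2}
0<\eta/z\le2\alpha/N<1 .
\end{equation}

\emph{Step 2. A Li--Yau inequality.} We claim that, for some $c_1>0$,
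\begin{equation}\label{LY}
\eta^2/z\le2+4\theta(\eta-\alpha)-c_1 .
\end{equation}
If $p\ge3$, then $4\theta\ge1$, so $\eta^2/z\le4\theta\eta$ by \eqref{eta2}. Also $4\theta\alpha<2\theta N<2$, because $N<2+4\gamma=1/\theta$. This proves \eqref{LY} for $p\ge3$.

Let $p<3$. We first show that $\eta^2<2z$ for all $z>0$. This holds for small $z$. At a first point where $\eta^2=2z$, we would have $z\eta'\ge\eta/2$, and \eqref{eta} would give
\[
\eta^2-(2+\alpha)\eta+N-1\le0 .
\]
At the same point, \eqref{eta2} gives $\eta\ge N/\alpha\ge2+\frac1{2\alpha}$, since $N\ge2\alpha+\frac12$. The quadratic is increasing in this range of $\eta$, so its value is at least
\[
\Big(2+\frac1{2\alpha}\Big)\Big(\frac1{2\alpha}-\alpha\Big)+2\alpha-\frac12=\frac1\alpha+\frac1{4\alpha^2}-1>0 .
\]
This is a contradiction. Hence $\eta^2/z\le\min\{\eta,2\}$. Since $4\theta<1$,
\[
\eta^2/z\le4\theta\eta+2(1-4\theta)=2+4\theta(\eta-\alpha)-4\theta(2-\alpha),
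\]
which is \eqref{LY}.

\emph{Step 3. The energy estimate.} Apply Lemma \ref{basic} in Case I with $q=\tau^\lambda g$; note that $\bar q\le Cq$. Take $\chi=1$ on $\{|X|\le1,\ \tau\le\frac14\}$, with support in $\{|X|\le2,\ \tau\le1\}$. No cutoff is needed at $\tau=0$, because $\int_{|X|\le2}g\,\E\,d\nu$ is bounded as $\tau\to0$ by Lemma \ref{reg} and $2\alpha<N$.

In \eqref{D}, integrate the terms $\kappa\dot q\,w\dot w$ and $\kappa\tau w\nabla\dot q\cdot\nabla w$ by parts. Since $\theta\gamma=\kappa/2$, the coefficient of $w^2$ becomes
\[
-\frac\kappa2(\ddot q+\dot q+\tau\LL\dot q)=\frac\kappa2\tau^2\partial_\tau(\LL q-q_\tau)=\frac{\kappa\lambda}2\tau^\lambda\big((1-\lambda)g-\tau\LL g\big).
\]
Integrating the term with $\LL g$ by parts once more, we get
\begin{align*}
\int\chi q\Big\{&\dot w^2+\tau\dot w\,\nabla\log g\cdot\nabla w+\Big(\frac12+\theta(\eta-\alpha+\lambda)\Big)\tau|\nabla w|^2\\
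&+\frac{\kappa\lambda(1-\lambda)}2w^2+\kappa\lambda\,\tau w\,\nabla\log g\cdot\nabla w\Big\}d\mu\le C\mathcal R .
\end{align*}
By \eqref{LY} and the boundedness of $\eta^2/z$, the first three terms are at least $c(\dot w^2+\tau|\nabla w|^2)$, with $c$ independent of $\lambda$. The last term is at most $\frac{\kappa\lambda}4w^2+C\lambda\tau|\nabla w|^2$ in absolute value. So for small $\lambda$ the bracket is at least $c_\lambda\tau^{2\gamma}\E$.

The function $g$ is bounded where $|\chi|_*\ne0$. By Lemma \ref{rough},
\[
\mathcal R\le C\sum_{\rho\le1}\rho^{4\gamma+2\lambda-2}\int_{I_\rho}\int_{|X|\le2}\E\,d\nu\,dt\le C\sum_{\rho\le1}\rho^{2\lambda}\le C .
\]
Let $r\le\frac12$. On $I_r$ we have $g\ge cr^{-2\alpha}e^{-|X|/(2r)}$, so the part of $\Theta(r)$ coming from $|X|\le1$ is at most $Cr^{-m_2}$. The remaining part is at most $Ce^{-1/(4r)}r^{-m}$, by \eqref{poly} with $R=1$.
\end{proof}

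\subsection{The linear and constant ranges}

\begin{proposition}\label{lin}
Let $r\le R_*\le1$.

{\rm (a)} If $R_*\le|\nabla a(x_0)|$ and $B_{R_*}(x_0)\subset\Omega$, then for every $m_1>4\beta+1$,
\[
\Theta(r)\le C(m_1)\,(R_*/r)^{m_1}\,\Theta(R_*).
\]

{\rm (b)} If $R_*|\nabla a(x_0)|+R_*^2\le\frac12|a(x_0)|$, then
\[
\Theta(r)\le C(R_*/r)^{4\beta}\,\Theta(R_*).
\]
\end{proposition}

\begin{proof}
For (a) we rotate so that $\nabla a(0)=|\nabla a(0)|e_1$, and use Case II. For (b) we use Case III. Let $\nabla'a$ denote the derivatives of $a$ in those $x$-variables that belong to $X'$. By \eqref{norm}, on $B_{R_*/2}$,
\[
\mbox{(a)}\quad\partial_1a\ge\frac{R_*}2,\quad|\nabla'a|\le|x|;\qquad\qquad\mbox{(b)}\quad|a|\ge\frac{|a(0)|}2,\quad|\nabla'a|\le\frac{|a(0)|}{R_*} .
\]

\emph{Step 1. Local control of the nonlinear term.} Let $t\in I_\rho$ and $B_{4\rho}(\bar x)\subset B_{R_*/2}$. Let $\zeta$ be a standard cutoff for $\BB_{2\rho}(\bar x)$, equal to one on $\BB_\rho(\bar x)$. Apply Lemma \ref{identity} at the time $t$, to $(0,\zeta e_1,\kappa\partial_1\zeta)$ in (a) and to $(0,0,\zeta)$ in (b). This gives, respectively,
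\[
R_*\int_{B_\rho(\bar x)}|u|^{p+1}\le\frac C{\rho^3}\int_{\BB_{2\rho}(\bar x)}\E\,d\nu,\qquad
|a(0)|\int_{B_\rho(\bar x)}|u|^{p+1}\le\frac C{\rho^2}\int_{\BB_{2\rho}(\bar x)}\E\,d\nu .
\]
In both cases,
\begin{equation}\label{nl}
\int_{B_\rho(\bar x)}|\nabla'a|\,|u|^{p+1}dx\le C\,\frac{\rho+|\bar x|}{R_*}\,\rho^{-3}\int_{\BB_{2\rho}(\bar x)}\E\,d\nu .
\end{equation}
In (b) the ball may meet $\partial\Omega$. Extend $\nn$ smoothly and apply Lemma \ref{identity} to $(0,\zeta\nn,\kappa\dv(\zeta\nn))$. Using the second inequality above on the support of $\zeta$, we obtain
\begin{equation}\label{rellich}
\int_{\partial\Omega\cap B_\rho(\bar x)}|\nabla u|^2dS\le C\rho^{-3}\int_{B_{4\rho}(\bar x)}\E\,dx .
\end{equation}

\emph{Step 2. A recursive inequality.} Let $K\ge1$, let $\delta\le1/(64K)$ be dyadic, and let $2r\le R\le\delta R_*$. Apply Lemma \ref{coercive} with $\chi=\chi_1(X)\chi_2(t)$. Here $\chi_1$ is a standard cutoff for $\BB_{R_*/4}$, equal to one on $\BB_{R_*/8}$, and $\chi_2$ passes from $0$ to $1$ on $I_R$. The left-hand side is at least
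\[
c_K\,r^{4\beta+d-N-2}\int_{I_r}\int_{|X|\le Kr}\E\,d\nu\,dt .
\]
The term $\tau\chi_1|\chi_2'|$ in $|\chi|_*$ contributes at most $CR^{4\beta+d}\Theta(R)$ to $\mathcal R$.

We estimate the other terms on each $I_\rho$ with $\rho\le R$. Put $h_\rho=\sup_{I_\rho}(1+\ell)h$. Put $\bar\rho=R$ in (a) and $\bar\rho=\rho$ in (b). On $I_\rho$ the other terms of $|\chi|_*$ are at most $C\rho/R_*$, and
\[
|V|\le C\rho^{4\beta+d+1-N}h_\rho\,\omega\,e^{-2|X'|/\rho},\qquad
(\rho+|X|)\,\omega\,e^{-2|X'|/\rho}\le C\bar\rho\,e^{-\frac{|X|}{4\bar\rho}} .
\]
In (b), the exterior ball condition gives $x\cdot\nn\ge-C|x|^2$ on $\partial\Omega$, so there
\[
V\cdot\nn\le C\rho^{4\beta+2-N}h_\rho\,e^{-2|x|/\rho}.
\]
Cover $B_{R_*/4}$ by balls of radius $\rho$ with bounded overlap, and sum \eqref{nl} and \eqref{rellich}. The contribution of $I_\rho$ to $\mathcal N$ and to the rest of $\mathcal R$ is then at most
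\[
C\frac{\bar\rho}{R_*}h_\rho\,\rho^{4\beta+d-N-2}\int_{I_\rho}\int\E\,e^{-\frac{|X|}{4\bar\rho}}d\nu\,dt
\le C\frac{\bar\rho}{R_*}h_\rho\Big(\frac{\bar\rho}\rho\Big)^m\rho^{4\beta+d}\,\Theta(2\bar\rho),
\]
where we used \eqref{poly}. By \eqref{poly} again, the part of $\Theta(r)$ coming from $|X|>Kr$ is at most $Ce^{-K/4}\Theta(2r)$. Altogether,
\begin{align}\label{rec}
r^{4\beta+d}\Theta(r)\le{}& C_K\Big[R^{4\beta+d}\Theta(R)+\sum_{\rho\le R}\frac{\bar\rho}{R_*}h_\rho\Big(\frac{\bar\rho}\rho\Big)^m\rho^{4\beta+d}\,\Theta(2\bar\rho)\Big]\\
&+Ce^{-K/4}r^{4\beta+d}\Theta(2r).\nonumber
\end{align}

\emph{Step 3. Absorption.} For (b), let $S=\sup_{\rho\le R_*}\rho^{4\beta}\Theta(\rho)$, which is finite. Take $R=\delta R_*$. Since $h_\rho\le C$, \eqref{rec} gives for $r\le R/2$
\[
r^{4\beta}\Theta(r)\le C_KR^{4\beta}\Theta(R)+\big(C_K\delta+Ce^{-K/4}\big)S .
\]
Choose $K$ and then $\delta$ so that the coefficient of $S$ is at most $\frac12$. For $R\le r\le R_*$, Lemma \ref{rough} gives $r^{4\beta}\Theta(r)\le CR_*^{4\beta}\Theta(R_*)$. Hence $S\le CR_*^{4\beta}\Theta(R_*)$.

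For (a), let $S=\sup_{\rho\le R_*}\rho^{m_1}\Theta(\rho)<\infty$. Take $R=Lr$, where $L$ is a large power of two. Since $h_\rho\le C\min\{1,(\rho/r)^{m+1}\}$, we have $\sum_{\rho\le R}h_\rho(R/\rho)^m\le CL^m$. So for $r\le\delta R_*/L$,
\[
r^{m_1}\Theta(r)\le\Big[C_KL^{4\beta+1-m_1}(1+\delta L^m)+Ce^{-K/4}\Big]S .
\]
Choose $K$, then $L$, then $\delta$, so that the bracket is at most $\frac12$. The larger values of $r$ are again covered by Lemma \ref{rough}.
\end{proof}

\subsection{Joining the three ranges}

By Proposition \ref{quad}, we can fix $\ve\in(0,1)$ such that $\hat\gamma=(1-\ve)\gamma$ satisfies
\[
m_2\le4\beta+4\hat\gamma\ \mbox{ and }\ 2\hat\gamma>1\quad\mbox{if }p<3,\qquad\qquad m_2\le4\beta+2\hat\gamma\quad\mbox{if }p\ge3 .
\]
With $A$ as in \eqref{A}, define
\[
\Lambda(x,r)=r^{-4\beta}A(x,r)^{-2\hat\gamma},\qquad\mbox{so that}\qquad\Lambda^{\frac{p-1}2}=r^{-2s}A^{\ve-1}.
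\]
For $L\ge1$ and $|x-x'|\le r$ we have
\begin{equation}\label{temp}
L^{-4\beta-4\hat\gamma}\Lambda(x,r)\le\Lambda(x,Lr)\le L^{-4\beta}\Lambda(x,r),\qquad A(x',r)\le3A(x,r).
\end{equation}

Call $x_0\in\overline\Omega$ \emph{admissible} if $B_1(x_0)\subset\Omega$ or $|a(x_0)|\ge a_0$. In Theorem \ref{thm1} every point is admissible; we put $\mathcal K=\R^n$ and $a_0=1$. In Theorem \ref{thm3}, compactness allows us to choose $r_0$ in \eqref{norm}, and then $a_0>0$, so that every point of $\overline\Omega$ within distance $4$ of $\mathcal K$ is admissible.

\begin{proposition}\label{morrey}
If $x_0$ is admissible, then $\Theta(r)\le C\Lambda(x_0,r)$ for all $r\le1$.
\end{proposition}

\begin{proof}
If $|a(x_0)|\ge a_0$, apply Proposition \ref{lin}(b) with $R_*$ bounded below, together with Lemma \ref{rough}. Otherwise $B_1(x_0)\subset\Omega$. Put $R_1=|\nabla a(x_0)|\le1$. We claim that
\begin{equation}\label{two}
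\Theta(r)\le Cr^{-4\beta}(rR_1+r^2)^{-2\hat\gamma}.
\end{equation}
If $p\ge3$ or $r\ge R_1/2$, this follows from Proposition \ref{quad}. Otherwise apply Proposition \ref{lin}(a) with $m_1=4\beta+2\hat\gamma$ and the largest dyadic $R_*\le R_1$. Together with Proposition \ref{quad} at the scale $R_*$, it gives
\[
\Theta(r)\le C(R_*/r)^{4\beta+2\hat\gamma}R_*^{-4\beta-4\hat\gamma},
\]
which implies \eqref{two}.

If $a(x_0)=0$ we are done. If not, let $R_*$ now be the largest dyadic number with $R_*R_1+R_*^2\le\frac12|a(x_0)|$. For $r\ge R_*$ we have $A(x_0,r)\le9(rR_1+r^2)$, and \eqref{two} is the desired bound. For $r<R_*$ we have $A(x_0,r)\le2|a(x_0)|$, and Proposition \ref{lin}(b) with \eqref{two} gives $\Theta(r)\le Cr^{-4\beta}|a(x_0)|^{-2\hat\gamma}$.
\end{proof}

\section{A priori estimates}

Radii are no longer assumed to be dyadic. Let $x_1$ be admissible, $t_1\ge2$, $r\le\frac14$ and $t_1+r^2<T$. Take $t_0=t_1+r^2$, and estimate $\Theta(2r)$ by Lemma \ref{rough} and Proposition \ref{morrey}. This gives
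\begin{equation}\label{cyl}
\iint_{Q_r(x_1,t_1)}\big(r^4U_t^2+r^2|\nabla U|^2+U^2\big)d\nu\,dt\le Cr^{N+2}\Lambda(x_1,r).
\end{equation}
Subcriticality turns this bound into smallness at smaller scales. As in \cite{GK2}, the reason is that $U_t$ is then small.

\begin{lemma}\label{small}
For every $\ve_1>0$ there is $L>1$ with the following property. If $x_1$ is admissible, $t_1\ge2$, $Lr\le\frac14$ and $t_1+L^2r^2<T$, then
\[
r^{-N-2}\iint_{Q_r(x_1,t_1)}U^2\,d\nu\,dt\le\ve_1\Lambda(x_1,r).
\]
\end{lemma}

\begin{proof}
All balls are centered at $x_1$, and we write $\Lambda(r)=\Lambda(x_1,r)$. Let $\rho=L'r$ with $1<L'<L$. By \eqref{cyl} there is $t'\in(t_1-\rho^2,t_1)$ such that
\[
\int_{\BB_\rho}\big(\rho^2|\nabla U|^2+U^2\big)(t')\,d\nu\le C\rho^N\Lambda(\rho).
\]
By \eqref{P2} we can fix $j$ with $\max\{N-2,0\}<j<\min\{4\beta,N\}$. Hardy's inequality along rays gives
\[
\int_{\BB_1}|X-x_1|^{j-N}f^2d\nu\le C\int_{\BB_1}(|\nabla f|^2+f^2)\,d\nu .
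\]
Rescaling this to $\BB_\rho$ and using \eqref{temp}, we get
\[
r^{-N}\int_{\BB_r}U(t')^2d\nu\le C(L')^{j}\Lambda(\rho)\le C(L')^{j-4\beta}\Lambda(r).
\]
For $t\in(t_1-r^2,t_1)$, estimate \eqref{cyl} at the scale $Lr$ gives
\[
r^{-N}\int_{\BB_r}|U(t)-U(t')|^2d\nu\le r^{-N}\rho^2\iint_{Q_{Lr}}U_t^2\,d\nu\,dt\le C(L')^2L^{N-2-4\beta}\Lambda(r).
\]
Choose $L'$ large, and then $L$ large.
\end{proof}

\begin{proposition}\label{point}
If $\operatorname{dist}(x,\mathcal K)\le3$ and $2\le t<T$, then
\[
u(x,t)^2\le C\Lambda\big(x,\min\{1,\sqrt{T-t}\}\big).
\]
\end{proposition}

\begin{proof}
We use a point selection as in \cite{PQS}. Define $r(x,t)\in(0,\infty]$ by $u(x,t)^2=\Lambda(x,r(x,t))$, with $r=\infty$ where $u=0$. Fix $x_*$ with $\operatorname{dist}(x_*,\mathcal K)\le3$, and $2<T'<T$. Let
\[
D(x,t)=\min\{1-|x-x_*|,\sqrt{T'-t}\}.
\]
The continuous function $D/r$ attains its maximum $F_0$ over $\overline{B_1(x_*)}\times[2,T']$ at some point $(x_1,t_1)$. By \eqref{temp} it suffices to show that $F_0\le C$.

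Suppose that $F_0$ is large, and put $r_1=r(x_1,t_1)\le1/F_0$. Then $x_1\in\Omega$ is admissible, and $t_1>3$ by \eqref{norm}. On $B_{r_1}(x_1)\times(t_1-r_1^2,t_1]$ we have $D\ge\frac12D(x_1,t_1)$, and therefore $r(x,t)\ge r_1/2$. By \eqref{temp}, on this cylinder
\[
u^2\le C\Lambda(x_1,r_1),\qquad a^+|u|^{p-1}\le Cr_1^{-2s}A(x_1,r_1)^{\ve}\le Cr_1^{-2s}.
\]
Let $\sigma\in(0,1)$, and apply Lemmas \ref{mean} and \ref{small} with the radius $\sigma r_1$. This is allowed if $F_0\ge4L(\ve_1)$. We obtain
\[
\Lambda(x_1,r_1)=u(x_1,t_1)^2\le\big(C\ve_1\sigma^{-4\beta-4\hat\gamma}+C\sigma^{2s}\big)\Lambda(x_1,r_1).
\]
Choosing $\sigma$ and then $\ve_1$ small gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm3}]
We consider points within distance $3$ of $\mathcal K$. Since $A(x,r)\ge r^2$, Proposition \ref{point} and \eqref{norm} give $|u|\le C$ for $t\le T-1$. This settles the case $T=\infty$.

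Let $T<\infty$, and now write $\tau=T-t$ and $k=2\beta+2\hat\gamma$. For $0<\tau\le2$, the same two facts give
\begin{equation}\label{three}
u^2\le C\tau^{-k},\qquad |a|^{\hat\gamma}|u|\le C\tau^{-\beta},\qquad a^+|u|^{p-1}\le C(a^+)^\ve\,\tau^{-s}.
\end{equation}
The second inequality is the type I bound on $\{a>\delta\}$. It remains to find $\delta>0$ such that $|u(x_*,t)|\le C$ whenever $x_*\in\mathcal K$ and $a(x_*)\le\delta$. This is a nondegeneracy argument in the spirit of \cite{GK3}.

\emph{Step 1. An integral inequality.} Take $r=1$ and $j=2\gamma$ in Lemma \ref{mean}. Its first term is bounded, by \eqref{poly} and \eqref{top} with $t_0=t_1$. So for $T-1\le t_1<T$,
\begin{equation}\label{ie}
u(x_1,t_1)^2\le C+2\int_{t_1-1}^{t_1}\int_{B_1(x_1)}G_s(x-x_1,t_1-t)\,a^+|u|^{p+1}dx\,dt .
\end{equation}

\emph{Step 2. A small power of $\tau$.} Let $0<\delta<1$ and $\sigma=s/(p+1)$. Put
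\[
\varrho(x)=(\delta-|x-x_*|)_+,\qquad W(x,t)=\tau^{-\sigma}\big(\varrho(x)^2+\tau\big)^{-k}.
\]
For $T-1<T'<T$, let $S$ be the supremum of $u^2/W$ over $B_\delta(x_*)\times[T-2,T']$. It is finite. In this step the constants do not depend on $\delta$ or $T'$.

We have $a\le2\delta$ on $B_\delta(x_*)$ and $\varrho=0$ outside it. So \eqref{three} gives
\[
a^+|u|^{p+1}\le C(1+\delta^\ve S)\,\tau^{-s}W\quad\mbox{on }B_2(x_*)\times[T-2,T'] .
\]
For $t<t_1<T$ and $\tau_1=T-t_1$,
\[
\varrho(x_1)^2+\tau_1\le2\big(\varrho(x)^2+\tau\big)\Big(1+\frac{|x-x_1|^2}{t_1-t}\Big).
\]
The Gaussian in $G_s$ absorbs the $k$-th power of the last factor. Hence
\begin{align*}
\iint G_s(x-x_1,t_1-t)\,\tau^{-s}W\,dx\,dt
&\le C\big(\varrho(x_1)^2+\tau_1\big)^{-k}\int_0^\infty\frac{\xi^{s-1}\,d\xi}{(\tau_1+\xi)^{s+\sigma}}\\
&=C'\,W(x_1,t_1).
\end{align*}
Since $W\ge c>0$, inequality \eqref{ie} and the bound for $t\le T-1$ give $S\le C+C\delta^\ve S$. We fix $\delta$ so that $C\delta^\ve\le\frac12$, and let $T'\to T$. Then
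\[
u^2\le C\tau^{-\sigma}\quad\mbox{on }B_{\delta/2}(x_*)\times[T-2,T).
\]

\emph{Step 3. Boundedness.} Use \eqref{ie} at $x_1=x_*$. On $B_{\delta/2}(x_*)$ we have $|u|^{p+1}\le C(t_1-t)^{-s/2}$, which is integrable against $G_s$. Outside this ball, $|u|^{p+1}$ is bounded by a power of $(t_1-t)^{-1}$, while $G_s$ contains the factor $e^{-\delta^2/(16(t_1-t))}$. Thus $|u(x_*,t_1)|\le C$. Undoing the scaling in \eqref{norm} completes the proof.
\end{proof}

\section{Complete blow-up}

In this section $0<s<1$ and $H^s=(\partial_t-\Delta)^s$. The normalization \eqref{norm} is not used.

We recall the local theory; see also \cite{FdP}. Let the history be bounded and uniformly continuous, and let the right-hand side be that of \eqref{eq} or \eqref{trunc}. In \eqref{trunc} we replace $u_k$ by its positive part on the right. Then \eqref{duhamel} with $t'=0$ is a Volterra equation, and the contraction principle gives a unique maximal solution. It depends continuously on $u_0$ on compact subintervals of its interval of existence, and it is unbounded if that interval is finite. As in Lemma \ref{reg}, it is bounded in $C^{2s+\epsilon,s+\epsilon}$ on compact intervals of positive times. It solves the differential equation, because the bounded solution of $U_t=\LL U$ with given initial values and trace is unique, and hence equals \eqref{ext}.

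Write $G_\sigma*f$ for the space-time convolution over the time interval $(0,t)$.

\begin{lemma}\label{comp}
Let $\xi$ be bounded and continuous for $t\le T'$, and bounded in $C^{2s+\epsilon,s+\epsilon}$ on $\R^n\times[t_1,T']$ for each $t_1>0$. Suppose that $\xi\le0$ for $t\le0$, and that
\[
H^s\xi\le L|\xi|+f\quad\mbox{for }0<t\le T',
\]
where $f\ge0$ is bounded. Then $\xi^+\le\sum_{j\ge1}L^{j-1}G_{js}*f$.
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,0]$ and $0\le\Psi'\le1$. By \eqref{op},
\[
H^s\Psi(\xi)\le\Psi'(\xi)H^s\xi\le L\xi^++f .
\]
Apply \eqref{duhamel} to $\Psi(\xi)$, let $t'\to0$, and let $\Psi$ tend to the positive part. This gives $\xi^+\le G_s*(L\xi^++f)$. Now iterate, using $G_\sigma*G_{\sigma'}=G_{\sigma+\sigma'}$.
\end{proof}

By this lemma with $f=0$, if $u_0\ge0$ then the solutions of \eqref{trunc} satisfy $0\le u_k\le u_{k+1}$. They are global, since $u_k\le\|u_0\|_\infty+Ckt^s$ by \eqref{duhamel}. By uniqueness, $\bar u=u$ for $t<T(u_0)$.

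\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1. Continuity of the blow-up time.} Lower semicontinuity follows from continuous dependence. Suppose that $u_0^j\to u_0$ uniformly, and that $T(u_0^j)\ge T_1>T(u_0)$ for a finite $T_1$. By \eqref{main2} on $(0,T_1)$, the corresponding solutions $u^j$ are bounded for $t\le T(u_0)$, uniformly in $j$. They converge to $u$ for $t<T(u_0)$. So $u$ is bounded, which is impossible.

\emph{Step 2. The continuation is infinite on a set of positive measure.} Let $u_0\ge0$ and $T(u_0)<T_1<\infty$. Suppose that $\bar u<\infty$ almost everywhere in $\R^n\times(0,T_1)$. We use the concave truncation method of \cite{BC,BCMR}; the use of a priori bounds for this purpose follows \cite{LQ}. For $\delta>0$ let
\[
\Phi(z)=z\,(1+\delta z^{p-1})^{-\gamma},\qquad z\ge0 .
\]
This function is increasing, concave and bounded by $\delta^{-\gamma}$, and $\Phi'(z)z^p=\Phi(z)^p$. Put $z_k=\Phi(u_k+\frac1k)$. By \eqref{op} and concavity,
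\[
H^sz_k\ge\Phi'(u_k+\tfrac1k)\,H^su_k\ge az_k^p-f_k,\qquad f_k:=\big|az_k^p-\Phi'(u_k+\tfrac1k)H^su_k\big| .
\]
By \eqref{trunc}, the $f_k$ are bounded uniformly in $k$, and they tend to zero wherever $\bar u<\infty$.

Let $v_\delta\ge0$ be the solution of \eqref{eq} with history $\Phi(u_0)$. For $T'<\min\{T_1,T(\Phi(u_0))\}$, Lemma \ref{comp} applies to $\xi=v_\delta-z_k$, with $f=f_k$ and with $L$ independent of $k$. Letting $k\to\infty$ and using dominated convergence, we get $v_\delta\le\delta^{-\gamma}$ for $t\le T'$. Hence $T(\Phi(u_0))\ge T_1$. But $\Phi(u_0)\to u_0$ uniformly as $\delta\to0$, which contradicts Step 1.

\emph{Step 3. The continuation is infinite everywhere.} Let $x_0\in\R^n$ and $t_0>T_1>T(u_0)$. By Step 2 there is a compact set $\Sigma\subset\R^n\times(0,T_1)$ of positive measure on which $\bar u=\infty$. Suppose that $\bar u(x_0,t_0)<M_0<\infty$.

Choose $\zeta\in C_c^\infty(\R^n\times(T_1,\infty))$ with $0\le\zeta\le1$ and $\zeta(x_0,t_0)=1$. The function $\xi_k=u_k-M_0\zeta$ is negative at $(x_0,t_0)$ and nonnegative outside the support of $\zeta$. It therefore attains a negative minimum over $\{t\le t_0\}$ at a point $P_k$ in that support. There $u_k(P_k)<M_0$, so
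\[
H^s\xi_k(P_k)\ge-\|a\|_\infty M_0^p-M_0\|H^s\zeta\|_\infty .
\]
On the other hand, the integrand in \eqref{op} for $\xi_k$ at $P_k$ is nonpositive. On $\Sigma$ we have $\xi_k=u_k$, and the kernel is bounded below independently of $k$. By monotone convergence,
\[
H^s\xi_k(P_k)\le-c\iint_\Sigma u_k\,dx\,dt\longrightarrow-\infty .
\]
This contradiction shows that $\bar u(x_0,t_0)=\infty$.
\end{proof}

\end{document}
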